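\documentclass{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\mM{{\mathcal M}}
\def\pP{{\mathcal P}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\begin{document}

\title[Perfect Morse functions for semi-free circle actions]
{A short construction of perfect Morse functions for semi-free
circle actions.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the circle act semi-freely, with finitely many fixed points, on
a closed simply-connected manifold of dimension at least $8$. Kogan
proved that a perfect invariant Morse-Smale function exists when the
equivariant cohomology is torsion-free. We give a short proof. We
make every fixed point a local maximum, and perfection then holds
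for reasons of degree.
\end{abstract}

\maketitle

\section{Introduction.}

An invariant Morse function is perfect when its equivariant Morse
inequalities are all equalities. The basic examples, due to Atiyah
and Bott \cite{ab}, come from moment maps. By a theorem of Tolman
and Weitsman \cite{tw}, a semi-free symplectic circle action on a
closed connected manifold has a moment map if its fixed point set is
finite and nonempty. Kogan \cite[Theorem~1.1]{k} showed that for
semi-free actions one can find perfect functions with no symplectic
form at all.

\begin{theorem}
\label{main}
Suppose $S^1$ acts semi-freely, with finitely many fixed points, on
a closed simply-connected manifold $M$ of dimension at least $8$.
If $H^*_{S^1}(M;\ZZ)$ has no $\ZZ$-torsion, then $M$ carries a
perfect invariant Morse-Smale function.
\end{theorem}

Let $X$ be the orbit space of the complement of small balls around
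the fixed points. Kogan begins by applying a classical theorem of
Smale \cite{s} to get a perfect Morse function on $X$, and he
extends its lift to $M$ so that the fixed points are local
\emph{minima}. In general the result is not perfect. Most of
\cite{k} is spent on repairing it. This takes an equivariant
transversality theorem, an equivariant Whitney trick, a basis
theorem, a theorem cancelling a critical circle against a fixed
point, and an induction on the index.

We observe that nothing needs repair if the fixed points are local
\emph{maxima}. They then contribute to equivariant cohomology only
in degrees $\geq\dim M$, while the cohomology of $X$ lies in degrees
$\leq\dim M-2$. No coboundary map can cross this gap, so the
function is perfect. The same choice settles transversality, because
the unstable manifold of a local maximum is open. Thus the function
with which the induction in \cite{k} starts, taken with the opposite
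sign, already proves the theorem.

The space $X$ and the use of Smale's theorem on it are taken from
\cite{k}. The degree argument is in the spirit of Morse's lacunary
principle. Invariant functions with definite Hessian normal to the
orbit type strata go back to Mayer \cite{ma}. Bao and Lawson
\cite{bl} and Bao, Huq and Ning \cite{bhn} used them to obtain
equivariant transversality; in their language the negative of our
function is stable. Repov\v s and Sharko \cite{rs} studied the
related problem of minimizing the number of critical circles of a
given index for semi-free actions. Our contribution is only the
observation that maxima give perfection. We have not seen it
elsewhere.

Section~\ref{definitions} fixes the terminology and states the two
steps of the argument. They are proved in Sections~\ref{existence}
and~\ref{cohomology} and combined in Section~\ref{proof}.

No result of \cite{k} is used. Besides textbook topology we quote
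two theorems of Smale about manifolds without a group action,
Theorems~\ref{transverse} and~\ref{smale} below. The first is
ordinary Morse-Smale transversality, and the second is the theorem
from which \cite{k} starts.

\section{Definitions and Main Results.}
\label{definitions}

Everything is smooth, and (co)homology has integer coefficients.
Throughout, $M$ is a closed connected manifold of dimension
$d\geq3$. It carries a circle action which has finitely many fixed
points $p_1,\dots,p_m$ and is \emph{semi-free}, that is, free away
from them. We allow $m=0$.

If $m>0$, then $d=2n$ and the weights at each $p_i$ are $\pm1$.
After conjugating some coordinates and rescaling, we get disjoint
equivariant charts $\{z\in\CC^n:|z|<2\}$ centered at the $p_i$, in
which $S^1$ acts by scalar multiplication. Let $D_i$ be the ball
$|z|\leq1$ in the $i$th chart, and put
$$
N=M-\bigcup_i\operatorname{int}D_i,\qquad X=N/S^1 .
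$$
The projection $\pi:N\to X$ is a principal circle bundle. Its base
is a compact connected $(d-1)$-manifold, whose boundary consists of
$m$ copies of $\CC P^{n-1}$.

A \emph{Morse function} on a compact manifold $Y$ will mean a
function $g:Y\to(-\infty,0]$ with $g^{-1}(0)=\partial Y$ whose
critical points are interior and nondegenerate. A vector field
$\eta$ is \emph{gradient-like} for $g$ if $\eta(g)<0$ at regular
points, and each critical point has coordinates
$(u,v)\in\RR^\lambda\times\RR^{\dim Y-\lambda}$ centered at it in
which
\begin{equation}
\label{model}
g=\text{const}-|u|^2+|v|^2,\qquad \eta=(u,-v).
\end{equation}
Here $\lambda$ is the index. Let $\mM(g)$ be the sum of $t^\lambda$
over the critical points, and let
$\pP(Y)=\sum_k\operatorname{rank}H^k(Y)\,t^k$. We call $g$
\emph{perfect} if $\mM(g)=\pP(Y)$.

The invariant notions are those of \cite{k}. An \emph{invariant
Morse function} on $M$ is an invariant function $f$ whose critical
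set consists of nondegenerate fixed points and of \emph{critical
circles}. The latter are free orbits lying over nondegenerate
critical points in the orbit space. The index $\sigma(q)$ of a
critical orbit $q$ is the index of the Hessian. An invariant vector
field $\xi$ is \emph{gradient-like} for $f$ if $\xi(f)<0$ at regular
points and $(f,\xi)$ has the form \eqref{model} near every critical
orbit. At a fixed point this refers to complex coordinates $(u,v)$
on which $S^1$ acts by scalars. At a critical circle it refers to
the push-forward of $(f,\xi)$ to the orbit space.

The stable manifold $W^+_q$ and the unstable manifold $W^-_q$
consist of the points whose $\xi$-trajectories have a limit in $q$
in forward and in backward time, respectively. The pair $(f,\xi)$ is
an \emph{invariant Morse-Smale function} if $W^-_q$ is transverse to
$W^+_{q'}$ for all $q$ and $q'$. It is \emph{perfect} if the two
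series
$$
\mM_{S^1}(f)=\sum_{\text{critical circles }s}t^{\sigma(s)}
+\sum_{i=1}^m\frac{t^{\sigma(p_i)}}{1-t^2},
\qquad
\pP_{S^1}(M)=\sum_k\operatorname{rank}H^k_{S^1}(M)\,t^k
$$
agree. The next two statements express both series in terms of $X$.

\begin{theorem}
\label{lift}
For every Morse function $g$ on $X$ there is an invariant
Morse-Smale function $(f,\xi)$ on $M$ with
$$
\mM_{S^1}(f)=\mM(g)+\frac{m\,t^d}{1-t^2}.
$$
\end{theorem}

\begin{theorem}
\label{gap}
We have $H^k_{S^1}(M)\cong H^k(X)$ for all $k<d$, and
$$
\pP_{S^1}(M)=\pP(X)+\frac{m\,t^d}{1-t^2}.
$$
\end{theorem}

\section{Existence of invariant Morse-Smale functions.}
\label{existence}

We need transversality only in the orbit space, where it is
classical.

\begin{theorem}[{Smale \cite{s0}; see \cite[Theorem~2.2.5]{ad}}]
\label{transverse}
A Morse function with distinct critical values on a compact
manifold, possibly with boundary, has a gradient-like vector field
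whose stable and unstable manifolds meet transversely.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lift}]
\emph{The function.} Near $\partial X$, each of $-g$ and $|z|^2-1$
is a nonnegative function which vanishes on $\partial X$ with
nonzero differential. So each is the normal coordinate of a collar.
By uniqueness of collars \cite[\S13]{bj}, after composing $g$ with a
diffeomorphism of $X$ we may assume that $g=1-|z|^2$ near
$\partial X$. By adding small bump functions, constant near the
critical points, we may also assume that the critical values are
distinct. Neither change affects $\mM(g)$. Define
$$
f=g\circ\pi\ \text{ on }N,\qquad
f=1-|z|^2\ \text{ on each }D_i .
$$
This is a smooth invariant Morse function. Over each critical point
of $g$ it has a critical circle of the same index. Its other
critical points are the $p_i$, each of index $d$. This gives the
formula for $\mM_{S^1}(f)$.

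\emph{The vector field.} Let $\eta$ be given by
Theorem~\ref{transverse} for $g$, and let $\tilde\eta$ be its
horizontal lift for a connection on $\pi:N\to X$. Let $R$ be the
radial field $R(z)=z$ in the charts at the fixed points. By
compactness there is $\varepsilon>0$ such that the set
$\{f\geq-2\varepsilon\}$ lies in these charts and $f=1-|z|^2$ on a
neighborhood of it. Choose $\chi:\RR\to[0,1]$ equal to $0$ on
$(-\infty,-2\varepsilon]$ and to $1$ on $[-\varepsilon,\infty)$, and
set
$$
\xi=\chi(f)\,R+(1-\chi(f))\,\tilde\eta .
$$
Both $R$ and $\tilde\eta$ are invariant, and each strictly decreases
$f$ at the regular points where it is used. Moreover $\xi=R$ near
the fixed points, and $\xi=\tilde\eta$ on the open set
$V=\{f<-2\varepsilon\}$, which contains all critical circles. Hence
$\xi$ is gradient-like for $f$.

\emph{Transversality.} Let $x\in W^-_q\cap W^+_{q'}$. If $q$ is a
fixed point, it is a source of $\xi$. Then $W^-_q$ is open in $M$,
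so the intersection is transverse.

If $q$ is a circle, then $f\leq f(q)<-2\varepsilon$ along the
trajectory of $x$. So $x$ and $q'$ lie in $V$, and $q'$ is also a
circle. In $V$ the trajectories of $\xi$ are the horizontal lifts of
those of $\eta$. A half-trajectory of $\eta$ tending to a critical
point has finite length by \eqref{model}, so its lifts converge as
well. Therefore, within $V$, the manifolds $W^-_q$ and $W^+_{q'}$
are the preimages under $\pi$ of the unstable manifold of $\pi(q)$
and the stable manifold of $\pi(q')$. These are transverse and $\pi$
is a submersion, so $W^-_q$ and $W^+_{q'}$ are transverse at $x$.
\end{proof}

\section{Equivariant Cohomology.}
\label{cohomology}

\begin{proof}[Proof of Theorem \ref{gap}]
The action on $N$ is free, so $H^*_{S^1}(N)=H^*(X)$. This settles
the case $m=0$, where $N=M$. Let $m>0$. Then $X$ is a connected
$(d-1)$-manifold with nonempty boundary, so
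\begin{equation}
\label{low}
H^k(X)=0\quad\text{for }k\geq d-1 .
\end{equation}
By excision and the Thom isomorphism,
\begin{equation}
\label{high}
H^k_{S^1}(M,N)\cong\bigoplus_{i=1}^mH^k_{S^1}(D_i,\partial D_i)
\cong H^{k-d}(\CC P^\infty)^{\oplus m}.
\end{equation}
This group is $\ZZ^m$ for $k=d,d+2,d+4,\dots$ and is zero otherwise.
Consider the exact sequence of the pair $(M,N)$:
$$
H^{k-1}(X)\xrightarrow{\delta}H^k_{S^1}(M,N)\to H^k_{S^1}(M)\to
H^k(X)\xrightarrow{\delta}H^{k+1}_{S^1}(M,N).
$$
By \eqref{low} and \eqref{high}, every map $\delta$ has zero source
or zero target. It follows that $H^k_{S^1}(M)$ is isomorphic to
$H^k(X)$ for $k<d$, and to the group \eqref{high} for $k\geq d$.
Taking ranks gives the formula for $\pP_{S^1}(M)$.
\end{proof}

\section{Proof of the main theorem.}
\label{proof}

We use Smale's theorem in the following form.

\begin{theorem}[{Smale \cite[\S6]{s}}]
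\label{smale}
Let $Y$ be a compact simply-connected manifold of dimension
$e\geq6$ with torsion-free homology. Assume that every component of
$\partial Y$ is simply-connected; the boundary may be empty. Then
$Y$ has a perfect Morse function.
\end{theorem}

This is often stated only for empty or connected boundary.
Remark~\ref{components} recalls the routine reduction to that case.

\begin{proof}[Proof of Theorem \ref{main}]
Removing balls from a manifold of dimension at least $3$ does not
change its fundamental group, so $N$ is simply-connected. The bundle
$N\to X$ has connected fibers, so $X$ is simply-connected too. Its
boundary components are complex projective spaces, and its dimension
is $d-1\geq7$. By Theorem~\ref{gap} the cohomology of $X$ is
torsion-free, and by universal coefficients so is its homology.

Theorem~\ref{smale} therefore gives a perfect Morse function $g$ on
$X$. Let $(f,\xi)$ be the invariant Morse-Smale function which
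Theorem~\ref{lift} produces from $g$. By Theorem~\ref{gap},
\[
\mM_{S^1}(f)=\mM(g)+\frac{m\,t^d}{1-t^2}
=\pP(X)+\frac{m\,t^d}{1-t^2}=\pP_{S^1}(M).\qedhere
\]
\end{proof}

\begin{remark}
\label{components}
Suppose that in Theorem~\ref{smale} the boundary has components
$B_0,\dots,B_r$ with $r\geq1$. Join $B_0$ to $B_1,\dots,B_r$ by
disjoint neatly embedded arcs $a_1,\dots,a_r$. Remove open tubular
neighborhoods of the arcs and round the corners to get $Y'$. The
arcs have codimension at least $3$, so $Y'$ is simply-connected. Its
boundary is a connected sum of the $B_j$, hence is connected and
simply-connected.

We recover $Y$ from $Y'$ by attaching $r$ handles of index $e-1$
with cocores $a_j$. Thus $H_*(Y,Y')$ is $\ZZ^r$, concentrated in
degree $e-1$, and the map $H_{e-1}(Y)\to H_{e-1}(Y,Y')$ records
intersection numbers with the $a_j$. This map is onto, because
$B_i\cdot a_j=\pm\delta_{ij}$ for $i,j\geq1$. Hence $H_*(Y')$
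injects into $H_*(Y)$, so it is torsion-free, and
$\pP(Y)=\pP(Y')+r\,t^{e-1}$. Take a perfect Morse function on $Y'$
and extend it over each handle with one critical point of index
$e-1$, as in \cite[\S3]{m}. After subtracting a constant, this is a
perfect Morse function on $Y$.
\end{remark}

\begin{example}
Let $S^1$ act by scalars on the first factor of $\CC^n\times\RR$,
and let $M$ be the unit sphere. The function $f=-\sum_j j|z_j|^2$
has maxima at the two poles and one critical circle of each index
$0,2,\dots,2n-2$. So
$$
\mM_{S^1}(f)=\frac{1-t^{2n}}{1-t^2}+\frac{2t^{2n}}{1-t^2}
=\frac{1+t^{2n}}{1-t^2}=\pP_{S^1}(S^{2n}).
$$
The function $-f$ has two minima and is not perfect, which shows why
the sign matters. The height function is also perfect, and it has no
critical circles. Thus perfection determines neither the number of
critical circles nor the indices of the fixed points.
Theorem~\ref{main} makes no claim about either. The cancellation
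theorem of \cite{k}, which changes both, is a separate result, and
we do not reprove it.
\end{example}

\end{document}
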